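# MEROMORPHIC EXTENSIONS WITH ARBITRARY POLES FROM SMALL FAMILIES OF CIRCLES AND OF COMPLEX LINES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\alpha\ne\beta$ be points of the unit disc $\Delta$. We prove that a continuous function $f$ on $\Delta$ extends meromorphically from every circle with hyperbolic center $\alpha$ or $\beta$, to the disc punctured at that center, if and only if $f(z)=F(z,\bar z/(1-|z|^2))$ with $F$ meromorphic on $\Delta\times\mathbb C$. Nothing is assumed about the poles or about $f$ near $b\Delta$. This yields Globevnik's characterization of polyanalytic functions under the optimal growth condition. We also strengthen his three point theorem for the sphere, in every dimension. The extensions along the complex lines need only exist on annuli, and they may have arbitrary poles away from the sphere. The function is then the boundary value of a quotient of polyanalytic functions, and of a holomorphic function if there are no poles.

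## 1. The main results

Let $\Delta$ be the open unit disc. For $\gamma\in\Delta$ let $\mathcal C_\gamma$ be the family of circles with hyperbolic center $\gamma$. For $\gamma\in b\Delta$ let it be the family of horocycles at $\gamma$. Write $c(\Gamma)$ and $r(\Gamma)$ for the Euclidean center and radius of a circle $\Gamma$. A function is *polyanalytic of order* $\le n$ if it is a polynomial of degree $\le n$ in $\bar z$ with holomorphic coefficients.

J. Globevnik proved the following [G3, Theorem 1.1]. Let $\alpha\neq\beta$ be in $\overline\Delta$ and let $f\in C(\overline\Delta)$. If $(z-c(\Gamma))^nf$ extends holomorphically from every $\Gamma\in\mathcal C_\alpha\cup\mathcal C_\beta$, then $f$ is polyanalytic of order $\le n$. The real analytic case is due to M. Agranovsky [A], and the case $n=0$ to A. Tumanov [T] and Globevnik [G1, G2].

These results prescribe the position and the order of the pole, and they use the boundary behavior of $f$. We remove both restrictions. Say that $f$ *extends meromorphically from* $\Gamma\in\mathcal C_\gamma$ if some meromorphic function on $D\setminus\{\gamma\}$, where $D$ is the disc bounded by $\Gamma$, tends to $f$ at every point of $\Gamma\setminus\{\gamma\}$.

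**THEOREM 1.1** *Let $\alpha,\beta\in\overline\Delta$, $\alpha\ne\beta$, and let $f\in C(\Delta)$ extend meromorphically from every circle in $\mathcal C_\alpha\cup\mathcal C_\beta$. If exactly one of the two points lies in $\Delta$, assume also that*

$(*)$ *the extensions from the horocycles passing near that point are uniformly bounded near it.*

*Then there is a meromorphic function $F$ on $\Delta\times\mathbb C$ such that, outside a discrete subset of $\Delta$,*
$$f(z)=F\Bigl(z,\frac{\bar z}{1-|z|^2}\Bigr).\tag{1.1}$$
*If the extensions have no poles, $F$ is holomorphic. Conversely, a continuous function of the form (1.1) extends meromorphically from every circle in every $\mathcal C_\gamma$, $\gamma\in\overline\Delta$.*

**COROLLARY 1.2** *Let $\alpha\neq\beta$ be in $\overline\Delta$ and let $f\in C(\Delta)$. Suppose that $(z-c(\Gamma))^nf$ has a bounded holomorphic extension from every $\Gamma\in\mathcal C_\alpha\cup\mathcal C_\beta$. Suppose also that $(1-r(\Gamma))\sup_{\Gamma\cap\Delta}|f|$ is bounded and tends to $0$ as $r(\Gamma)\to1$. Then $f$ is polyanalytic of order $\le n$.*

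For $\alpha,\beta\in\Delta$ the growth condition reads $f(z)=o(1/(1-|z|))$. In Section 10 we show that $o$ cannot be replaced by $O$, and that $(*)$ cannot be omitted.

Now let $\mathbb B$ be the unit ball of $\mathbb C^N$, $N\ge2$. Call a finite set $A\subset\mathbb C^N$ *admissible* if it lies in no complex hyperplane and cannot be split into two nonempty parts such that $\langle a|b\rangle=1$ whenever $a,b$ are in different parts. For $a\in\mathbb C^N$ and $\mu>0$ put
$$E_a(\mu)=\{z:\ \mu|1-\langle z|a\rangle|^2<1-|z|^2\},$$
using only those $\mu$ for which this ellipsoid is nonempty. For $a\in\mathbb B$ these are the hyperbolic balls about $a$. As $\mu$ grows they shrink from $\mathbb B$ to a *core* $K_a$. The core is $\{a\}$ if $a\in\overline{\mathbb B}$, and $\{z\in\overline{\mathbb B}:\langle z|a\rangle=1\}$ otherwise. A complex line through $a$ that meets $\mathbb B$ cuts $\mathbb B\setminus\overline{E_a(\mu)}$ in an annulus, which is pinched at $a$ if $a\in b\mathbb B$.

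**THEOREM 1.3** *For every admissible set $A$ there is $\eta>0$ with the following property. Let $E_a=E_a(\mu_a)$, $a\in A$, be such that*

*(i) two of them have disjoint closures, or*

*(ii) each $E_a$ lies within distance $\eta$ of $K_a$.*

*Let $f\in C(b\mathbb B)$. Suppose that, for each $a\in A$, $f$ extends meromorphically into $\mathbb B\setminus\overline{E_a}$ along every complex line through $a$. Suppose that these extensions are uniformly bounded on $\mathbb B\setminus\overline{E_a(\mu)}$ for some small $\mu>0$.*

*Then there is $d$ such that $f$ extends meromorphically into $\mathbb B$ along every complex line, with at most $d$ poles. Almost everywhere, $f$ is the radial limit of $P(z,\bar z)/Q(z,\bar z)$, where $P,Q$ are homogeneous polynomials of degree $d$ in $\bar z$ with coefficients holomorphic on $\mathbb B$. If the given extensions have no poles, then $f$ extends holomorphically through $\mathbb B$.*

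The earlier results concern holomorphic extensions to whole discs. L. Baracco [B] treated three noncollinear points of the ball in $\mathbb C^2$. Globevnik [G3, Corollary 1.3] treated admissible triples $a,b,c$ for which the line through $a,b$ meets $\mathbb B$. Other triples were studied in [BF, BP].

For Globevnik's triples we have $K_a\cap K_b=\emptyset$. So, even without poles, Theorem 1.3 asks for much less. Along the lines through $a$ and $b$, the extensions are needed only outside two disjoint closed ellipsoids. Along the lines through $c$, they are needed only on arbitrarily thin annuli. The disjointness is sharp (Example 10.3).

The bound near the sphere is automatic if $f$ is real analytic, or if the extensions are holomorphic on whole discs. We have not been able to remove it in general.

## 2. Continuation of meromorphic functions

The *domain of existence* of a meromorphic germ is the component of the sheaf of meromorphic germs that contains it. Meromorphic functions extend to envelopes of holomorphy [JP1, Theorem 3.6.6], so the continuity principle applies to them. We need two further facts, for which see [JP2, Section 4].

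**(A)** Let $\varphi$ be meromorphic near $V\times\{0\}\subset\mathbb C^m\times\mathbb C^k$, where $V$ is a domain. The *radius of $\varphi$ in $\zeta$* is the supremum $\varrho(\lambda)$ of those $r$ for which $\varphi$ continues meromorphically to a neighbourhood of $\{\lambda\}\times\{|\zeta|\le r\}$. The function $-\log\varrho$ is plurisubharmonic or identically $-\infty$.

**(B)** (Rothstein's theorem.) Let $G\subset\mathbb C$ be a domain and let $\varphi$ be meromorphic near $(\lambda_0,\zeta_0)\in\mathbb R^m\times G$. If $\varphi(\lambda,\cdot)$ continues meromorphically to $G$ for almost every real $\lambda$ near $\lambda_0$, then $\varphi$ continues meromorphically to a neighbourhood of $\{\lambda_0\}\times G$.

Theorem 4.1 of [JP2] gives (B) for almost every $\lambda_0$. To get it for all $\lambda_0$, apply (A) along a chain of discs in $G$. This works because a set of full measure in $\mathbb R^m$ is plurithin at no real point.

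Let $\omega$ denote harmonic measure.

**LEMMA 2.1** *Let $D,G$ be Jordan domains or halfplanes bordering on open real intervals $I,J$, and let $h\in C(I\times J)$. Suppose that each $h(\cdot,y)$ extends meromorphically to $D$ and each $h(x,\cdot)$ to $G$, continuously up to $I$ and $J$. Then there is a meromorphic function on*
$$\{(x,y)\in D\times G:\ \omega(x,I)+\omega(y,J)>1\}$$
*which has these extensions as angular boundary values, for almost every $y\in J$ and almost every $x\in I$.*

**Proof.** We use the Main Theorem of [PN], which says the following. Let $I'\subset I$ and $J'\subset J$ have positive measure. Let $M$ be a relatively closed subset of the cross $((D\cup I')\times J')\cup(I'\times(G\cup J'))$ which has discrete fibers and misses $I'\times J'$. Consider a locally bounded, separately holomorphic function on the cross minus $M$ that is measurable on $I'\times J'$ and attains its values there as angular limits. Such a function extends uniquely, in the sense of angular limits, to a holomorphic function on $\{\omega(x,I')+\omega(y,J')>1\}\setminus\widehat M$. Here $\widehat M$ is an analytic set that does not depend on the function, and it is empty if $M$ is.

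By exhaustion we may assume that $h$ is bounded and that each extension has the form $g/q$, with $g$ bounded holomorphic and $q$ a monic polynomial. Consider the parameters for which $|g|\le k$, $\deg q\le k$, and the zeros of $q$ lie in the closed domain at distance $\ge1/k$ from the interval. By normal families they form a closed set, and these sets exhaust all parameters as $k\to\infty$. By Lusin's theorem there are compact sets $I',J'$ of nearly full measure on which the bounds are uniform and $q$ can be chosen continuously. Let $M$ consist of the zeros of the $q$'s. We obtain an extension $\Phi$.

Do the same simultaneously for $1/(h-c)$, with two large constants $c$. By uniqueness, $\Phi$ omits both values off an analytic set. So $\Phi$ is meromorphic by Picard's theorem. Finally let $I'$ and $J'$ increase. $\square$

Facts (A), (B) and Lemma 2.1 also hold with "holomorphic" in place of "meromorphic". Hence all continuations constructed below are holomorphic when the given extensions have no poles.

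## 3. The analytic wave front set

Write $WF(f)$ for the analytic wave front set of a continuous function $f$ on a real analytic manifold. The following fact is standard ([Ho, Section 8.4], [BER, Chapter VII]).

**(C)** Let $v$ be a tangent vector at $p$. If $\xi(v)>0$ for all $\xi\in WF(f)$ over $p$, then $f$ extends holomorphically, and continuously up to the edge, to a wedge at $p$ whose open cone contains $v$.

The next lemma is a variant of known propagation theorems; compare [Tr].

**LEMMA 3.1** *Let $X$ be a real analytic vector field and $I\ni0$ an open interval. Suppose that the functions $s\mapsto f(e^{sX}p)$, for $p$ near $p_0$, have uniformly bounded holomorphic extensions from $I$ to $I+i(0,\delta)$. If $\xi\in WF(f)$ lies over $p_0$, then $\xi(X)\ge0$. If moreover $\xi(X)=0$, then the covector $\xi_s$ obtained by transporting $\xi$ with $e^{sX}$ is in $WF(f)$ for all $s\in I$.*

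**Proof.** Put $g(s,p)=f(e^{sX}p)$. Then $(\xi(X),\xi)\in WF(g)$ at $(0,p_0)$. With a cutoff function $\chi$ at $p_0$, set
$$U(s)=\int\chi(p)g(s,p)e^{-i\lambda p\cdot\eta-\lambda(p-p')^2}dp,\qquad V=\int_{-r}^rU(s)e^{-i\lambda s\sigma-\lambda(s-s')^2}ds .$$
By the FBI criterion [Ho, Section 9.6], $V$ cannot decay exponentially as $\lambda\to\infty$ uniformly for $(s',p',\sigma,\eta)$ near $(0,p_0,\xi(X),\xi)$.

The function $U$ is holomorphic and uniformly bounded on $I+i(0,\delta)$. The kernel in $V$ has modulus
$$\exp\lambda\bigl(\sigma\,\Im s+(\Im s)^2-(\Re s-s')^2\bigr).$$
If $\xi(X)<0$, then bending the middle of the path slightly upward gives exponential decay. Hence $\xi(X)\geq 0$.

Now suppose that $\xi(X)=0$ and $\xi_{s_1}\notin WF(f)$. Near $e^{s_1X}p_0$, the function $f$ is then a finite sum of boundary values of holomorphic functions of tempered growth, from wedges on whose cones $\xi_{s_1}$ is negative [Ho, Section 8.4]. Shifting the $p$-contour gives $|U(s)|\le Ce^{-c\lambda}$ for real $s$ near $s_1$. By the two constants theorem, $|U(s)|\le Ce^{-c'\lambda\Im s}$ near $0$. Bending the path now gives exponential decay for $|\sigma|<c'/2$, a contradiction. $\square$

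## 4. The geometry of the semiquadrics

We begin the proof of Theorem 1.1. An automorphism of $\Delta$ changes $\bar z/(1-|z|^2)=-\partial_z\log(1-|z|^2)$ by an affine map with holomorphic coefficients. So we may assume that $-1\le\alpha<\beta\le1$.

On $\Delta\times\mathbb C$, with coordinates $(z,u)$, put
$$x=(z-\alpha)\bigl((1-\alpha z)u-\alpha\bigr),\qquad y=(z-\beta)\bigl((1-\beta z)u-\beta\bigr),\qquad \Pi=(x,y).$$
Let $v(z)=(z,\bar z/(1-|z|^2))$. We regard $f$ as a function on the totally real surface $\Sigma=v(\Delta)$, and write $\Sigma_\pm=\Sigma\cap\{\pm\Im z>0\}$. On $\Sigma$,
$$x=\frac{|z-\alpha|^2}{1-|z|^2},\qquad y=\frac{|z-\beta|^2}{1-|z|^2},$$
so the level curves of $x$ and $y$ are our circles. Let $X_\alpha,X_\beta$ generate the groups of automorphisms that move points counterclockwise along these circles.

The *leaf* of the circle $\{x=x_0\}$ is the part of the complex curve $\{x=x_0\}$ lying over the disc that the circle bounds, with $\alpha$ removed. It is the graph
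$$u=\frac{\alpha+x_0/(z-\alpha)}{1-\alpha z},$$
and it carries the given extension of $f$. In the coordinate $u/(1+zu)$ the leaves are the semiquadrics of [AG], used in [T, G3].

These leaves form a connected real hypersurface $L_\alpha$. Define $L_\beta$ in the same way, using $y$. Where the two hypersurfaces cross, we treat germs along them separately. We record three facts.

**(G1)** On a fiber $\{z\}\times\mathbb C$, $z\ne\alpha,\beta$, the functions $x,y$ are affine in $u$. With $p=\Pi(v(z))$ we have
$$y-p_2=m(z)(x-p_1),\qquad m(z)=\frac{(z-\beta)(1-\beta z)}{(z-\alpha)(1-\alpha z)} .$$
The hypersurfaces meet the fiber in the rays $\{x>p_1\}$ and $\{y>p_2\}$. The function $m$ is negative on $(\alpha,\beta)$. It is a real Moebius function of $z+1/z$ with negative determinant, so $\Im m$ has the sign of $\Im z$.

**(G2)** On the leaf of $\Gamma\in\mathcal C_\alpha$, $y$ is a rational function of $z$ of degree two which is real on $\Gamma$ and on $\mathbb R$. Hence it maps the leaf conformally onto $\mathbb C\setminus y(\Gamma)$. By (G1), the half $\Im z>0$ goes onto $\{\Im y>0\}$. Likewise $x$ maps each leaf of $L_\beta$ conformally onto a slit plane, and its upper half onto $\{\Im x<0\}$.

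**(G3)** $\Pi$ maps each of $\Sigma_\pm$ diffeomorphically onto an open convex set $R\subset\mathbb R^2$. Moreover $R+te\subset R$ for $t>0$, where $e=(1+\alpha^2,1+\beta^2)$. Indeed, $T=1/(1-|z|^2)$ and $S=T\,\Re z$ fill the convex region $T>1$, $S^2<T(T-1)$. We have $x=(1+\alpha^2)T-2\alpha S-1$, and similarly for $y$.

Near a point of $\Sigma_+$, therefore, $(x,y)$ are holomorphic coordinates, and $L_\alpha,L_\beta$ bound the *corner* $\{\Im x<0<\Im y\}$. On $\Sigma_-$ the signs are reversed.

## 5. Continuation across the semiquadrics

A meromorphic function *represents $f$ on $L_\gamma$* if its restrictions, or its angular boundary values, agree with the given extensions on almost every leaf. By the Lusin–Privalov theorem such a function is locally unique on each side of $L_\gamma$. So local representatives fit together.

**LEMMA 5.1** *Near each point of $\Sigma_\pm$, some meromorphic function on the corner represents $f$ on both hypersurfaces. Near each point of $L_\alpha$ or $L_\beta$, $f$ has a representative on each side.*

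**Proof.** For the first statement, apply Lemma 2.1 to a small box $I\times J\subset R$ and the halfplanes given by (G2).

For the second, take a point on the leaf $\{y=y_0\}$ and a box with $y_0\in J$. Use $\Sigma_+$, and let $G$ be the upper halfplane. Let $D$ be a Jordan domain in the slit plane that borders on $I$ from below and contains the $x$-coordinate of our point. If $J$ is small, $D$ can be chosen to miss the slits of all leaves with $y\in J$. Lemma 2.1 gives a representative on the side $\Im y>0$. Using $\Sigma_-$ gives the other side. The case of $L_\alpha$ is the same. $\square$

Call $z\in\Delta\setminus\{\gamma\}$ *$\gamma$-tame* if the extensions from the circles of $\mathcal C_\gamma$ passing near $z$ are uniformly bounded near $z$. Fix $r<1$. For each circle $\Gamma$ there is $k$ such that its extension is bounded by $k$ within distance $1/k$ of $\Gamma\cap\{|z|\le r\}$. By Baire's theorem and normal families, the whole arc $\Gamma\cap\{|z|<r\}$ is $\gamma$-tame for an open dense set of circles $\Gamma\in\mathcal C_\gamma$.

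**LEMMA 5.2** *Let an open arc of a circle in $\mathcal C_\beta$ be symmetric about $\mathbb R$ and $\beta$-tame. At each of its points, $f$ extends holomorphically to a wedge whose cone contains $X_\beta$. The same holds for $\alpha$. Moreover, $f$ is real analytic near some point of $(\alpha,\beta)$.*

**Proof.** Since $x$ is nonconstant on the arc, both halves of the arc contain $\alpha$-tame points. By (G2), $dy(X_\alpha)$ has opposite signs on the two halves. By Lemma 3.1 for $X_\alpha$, each of the conormals $\pm dy$ is absent from $WF(f)$ at some point of the arc. By Lemma 3.1 for $X_\beta$, both are absent along the whole arc, and $\xi(X_\beta)>0$ on $WF(f)$ there. Now apply (C).

At a point of $(\alpha,\beta)$, the fields $X_\alpha,X_\beta$ have opposite directions. So $WF(f)$ is empty over any such point that is tame for both families. $\square$

The tame circles may form a set of small measure. The next lemma deals with all the others.

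**LEMMA 5.3** *On each of $L_\alpha,L_\beta$, $f$ is represented by a function meromorphic in a full neighbourhood of that hypersurface.*

**Proof.** By symmetry, consider the leaf of $\Gamma\in\mathcal C_\alpha$. By (B), in the coordinates $(x,z)$, it suffices to find a representative in a full neighbourhood of one point of this leaf. If $\Gamma$ is a horocycle through $\beta\in\Delta$, this follows from $(*)$ and Lemma 5.2.

Otherwise $\Gamma$ contains a real point $\eta\in\Delta\setminus\{\beta\}$. There $X_\alpha=\kappa X_\beta$ with $\kappa\ne0$ real. Choose holomorphic coordinates $(s,y')$ centered at $v(\eta)$ and real on $\Sigma$, with $y'=y-\text{const}$ and $X_\beta=\partial_s$. Locally $L_\beta=\{\Im s>0,\ \Im y'=0\}$.

Let $\zeta(s)$ map a small upper half disc conformally onto $\Delta$. Consider the representative of Lemma 5.1 on the side $\Im y'>0$. Its radius $\varrho(y')$ in $\zeta$ is bounded below on a small half disc, and has lower limit $\ge1$ along the diameter. By (A) and the maximum principle, $\varrho\ge1-C\,\Im y'$ near $0$. The other side is treated in the same way. Thus, in a fixed neighbourhood of $v(\eta)$, the two representatives continue to
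$$0<\pm\Im y'<c\,\Im s$$
for some $c>0$.

Since $y$ is nonconstant on $\Gamma$, there are nonreal points $p\in\Gamma$, arbitrarily close to $\eta$, that lie on symmetric $\beta$-tame arcs. Near $v(p)$, Lemma 5.2 joins the two representatives into one meromorphic function on the wedge $|\Im y'|<c\,\Im s$. Note that $c$ does not depend on $p$. This function agrees, next to $L_\beta$, with the function on the corner. The cone of the corner is spanned by $X_\alpha(p)$ and $X_\beta(p)$.

If $\kappa>0$ and $p$ is close to $\eta$, the wedge contains the corner and $L_\alpha$ near $v(p)$, and we are done.

If $\kappa<0$, the angle of the corner tends to $\pi$ as $p\to\eta$. So for $p$ close to $\eta$, the wedge and the corner together have angle greater than $\pi$. By the local tube theorem [K], the function on the corner continues meromorphically to a full neighbourhood of $v(p)$. Again we are done. $\square$

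## 6. Completing the proofs of Theorem 1.1 and Corollary 1.2

As in [T, G3], we fill the region between the two hypersurfaces. Having no boundary values on $b\Delta$, we use bounded analytic discs in place of the Lewy–Rossi argument.

Transport by $\Pi$ the functions on the corners at $\Sigma_+$ and the representatives along the upper halves of the leaves. They define a meromorphic function $\varphi$ on the intersection of $\{\Im x<0<\Im y\}$ with a neighbourhood of
$$R\ \cup\ \{x>0,\ \Im y>0\}\ \cup\ \{y>0,\ \Im x<0\}.\tag{6.1}$$
Fix $p\in R$ and $q=p+te$, $t>0$. For $0<\Im c<\pi$ consider the *lens*
$$\Bigl\{\Im x<0<\Im y,\quad \log\frac{y-p_2}{q_2-y}-\log\frac{x-p_1}{q_1-x}=c\Bigr\}.$$
It is an analytic disc with vertices $p,q$, and its boundary lies in (6.1). As $c\to0$ it collapses onto the segment $[p,q]\subset R$.

Apply the continuity principle to slightly shrunken lenses. It continues $\varphi$ to the union of all the lenses. As $t\to\infty$, this union increases to
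$$\{\Im x<0<\Im y,\quad \arg(y-p_2)-\arg(x-p_1)<\pi\}.$$
Take $p=\Pi(v(z))$ with $\Im z>0$. By (G1), this set contains the image of the sector
$$S_z=\{-\arg m(z)<\arg(x-p_1)<0\}$$
of the fiber over $z$. So the representative along the ray $\{x>p_1\}$ continues to a neighbourhood of $S_z$. The same holds for the reflected sectors when $\Im z<0$.

Let $\eta$ range over a subinterval of $(\alpha,\beta)$ near which $f$ is real analytic. The two rays over $\eta$, together with $v(\eta)$, form the real axis of the fiber. We have a meromorphic function near this whole axis.

As $z\to\eta$ from above, the sectors $S_z$ exhaust the halfplane $\Im x<0$. Choose $x_1$ in this halfplane close to the first ray, and put $\zeta=(x-x_1)/(x-\bar x_1)$. The radius in $\zeta$ has lower limit $\ge1$ as $z\to\eta$, $\Im z>0$. A halfplane is not thin at its boundary points, so (A) gives $\varrho(\eta)\ge1$. Approaching from below gives the other halfplane. Thus our function continues to a neighbourhood of $\{\eta\}\times\mathbb C$.

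An interval is not polar. So by (A) the radius in $u$ is infinite on an open set, and therefore on the whole domain of existence. This domain contains all the germs along $L_\alpha$ and $L_\beta$. Continuing along the fibers from the rays of $L_\alpha$ gives a meromorphic function on $(\Delta\setminus\{\alpha\})\times\mathbb C$. It is single valued because each ray is connected. Similarly $L_\beta$ gives a function on $(\Delta\setminus\{\beta\})\times\mathbb C$. The two agree near $v(\eta)$, so they define $F$ on $\Delta\times\mathbb C$.

Off the polar set, $F=f$ on almost every circle, and hence on $\Sigma$. Since $f$ is locally bounded, the polar set meets $\Sigma$ only at points of indeterminacy, and these are isolated. This proves (1.1).

Conversely, if a continuous $f$ satisfies (1.1), then no leaf of any circle lies in the polar set of $F$. The restriction of $F$ to the leaf is the required extension. Theorem 1.1 is proved.

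**Proof of Corollary 1.2.** Put $g=f/(1-|z|^2)^n$. On a circle with center $c$ and radius $r$ we have
$$\frac1{1-|z|^2}=1+zu,\qquad \frac{1+zu}{z-c}=\frac{u-c(1+zu)}{r^2}.$$
So $g$ extends holomorphically to each leaf. For $r$ bounded away from $0$, the extension satisfies
$$|g|\le C(1+|u|)^n\sup\nolimits_{\Gamma\cap\Delta}|f| .\tag{6.2}$$
In particular $(*)$ holds. By Theorem 1.1, $g$ is the restriction of a holomorphic function $G$ on $\Delta\times\mathbb C$.

We have $|u|\le C(1+|x|+|y|)$. Also $1/(1-r)$ is comparable to $1+x$ on $\mathcal C_\alpha$ and to $1+y$ on $\mathcal C_\beta$. Let $p=\Pi(v(z))$ with $z$ near $\eta\in(\alpha,\beta)$, and let $\varphi$ be built from $g$. By (6.2), $\varphi/((x-i)(y+i))^{n+1}$ is uniformly bounded on the boundaries of the lenses. By the maximum principle it is uniformly bounded on the lenses, and hence on the images of the sectors $S_z$.

Letting $z\to\eta$, and arguing in the same way from below, we see that $G(\eta,\cdot)$ is a polynomial. By (6.2) it is $o(|u|^{n+1})$ along a ray, so its degree is at most $n$. Hence $G=\sum_{j\le n}g_j(z)u^j$ with $g_j$ holomorphic, and
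$$f=\sum_{j\le n}g_j(z)\,\bar z^{\,j}(1-|z|^2)^{n-j}.\qquad\square$$

## 7. A wedge along the sphere

We turn to Theorem 1.3. Identify $z\in\mathbb C^N$ with $(z,1)\in\mathbb C^{N+1}$, and let $[\cdot,\cdot]$ be the Hermitian form with $[z,a]=\langle z|a\rangle-1$. The matrices
$$X_av=i[v,a]a$$
belong to $\mathfrak u(N,1)$, and so define vector fields on $b\mathbb B$. Their flows preserve each complex line through $a$. With $\kappa=[a,a]$, a computation gives
$$e^{i\tau X_a}\mathbb B=E_a\bigl((e^{2\tau\kappa}-1)/\kappa\bigr)\qquad(\tau>0),$$
where the quotient means $2\tau$ if $\kappa=0$.

Write $E_a=e^{iT_aX_a}\mathbb B$. Our hypothesis says that each function $s\mapsto f(e^{sX_a}p)$, $p\in b\mathbb B$, extends meromorphically to $0<\Im s<T_a$, with a uniform bound on a thinner strip.

**LEMMA 7.1** *The group $\mathcal G$ generated by the $e^{sX_a}$, $s\in\mathbb R$, $a\in A$, contains $SU(N,1)$. The cores $K_a$ have no common point.*

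**Proof.** Let $V\ne0$ be a $\mathcal G$-invariant complex subspace of $\mathbb C^{N+1}$. Each $a\in A$ lies in $V$ or is orthogonal to $V$. Admissibility then forces $V=\mathbb C^{N+1}$.

A common point of the cores would be fixed by $\mathcal G$, so there is none.

By [CG, Theorem 4.4.1], a connected Lie subgroup of $U(N,1)$ contains $SU(N,1)$ unless it fixes a point of $\overline{\mathbb B}$ or preserves a proper totally geodesic submanifold. Such submanifolds are real or complex balls, so by irreducibility only a real ball of dimension $N$ could be preserved. In a suitable basis, the imaginary part of the matrix $X_a$ would then be scalar. But it has the rank of $\Re(aa^*)$, which is one or two, while $N+1\ge3$. $\square$

**LEMMA 7.2** *There is $Y\in\mathfrak u(N,1)$ such that $\xi(Y)>0$ for all $\xi\in WF(f)$, and $iY$ points strictly into $\mathbb B$ everywhere on $b\mathbb B$.*

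**Proof.** Let $\theta$ be the contact form of the sphere, with $\theta(v)>0$ when $iv$ points inward. Let $W$ consist of $WF(f)$ and the positive multiples of $\theta$. By Lemma 3.1, $\xi(X_a)\ge0$ on $W$, and if equality holds then the flow of $X_a$ keeps $\xi$ in $W$.

Each $\xi\in W$ defines a functional $\hat\xi:Y\mapsto\xi(Y)$ on $\mathfrak u(N,1)$. By compactness and separation, it is enough to exclude a relation
$$\hat\xi_1+\dots+\hat\xi_k=0,\qquad \xi_j\in W.$$
Such a relation forces $\xi_j(X_a)=0$ for all $j$ and $a$. So the flow of any $X_a$ carries the $\xi_j$ to elements of $W$, which satisfy the same relation. By induction this holds for every $g\in\mathcal G$. Thus $\xi_1$ annihilates all $gX_ag^{-1}$. These span the Lie algebra of $\mathcal G$, which acts transitively on the sphere by Lemma 7.1. Hence $\xi_1=0$, a contradiction. $\square$

Following [BTZ, B], we lift the problem to the compact manifold $\mathcal F$ of pairs consisting of a point of $\mathbb P^N$ and a hyperplane through it. The group $GL(N+1,\mathbb C)$ acts transitively on $\mathcal F$. Over $\mathbb C^N$ we write its points as $(z,[w])\in\mathbb C^N\times\mathbb P^{N-1}$, where $w$ is a conormal of the hyperplane. A *fiber* is a set $\{z\}\times\mathbb P^{N-1}$.

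For an ellipsoid $E=g\mathbb B$, let $\widetilde E\subset\mathcal F$ consist of its boundary points with their complex tangent hyperplanes. This is a real analytic, maximally totally real submanifold. The point of $\widetilde{\mathbb B}$ over $p$ is $\tilde p=(p,[\bar p])$.

By Lemma 7.2 and (C), $f$ extends to a holomorphic function $F$ on a wedge with edge $\widetilde{\mathbb B}$ whose cones contain $Y$. For small $\varepsilon>0$, the ellipsoid $B_\varepsilon=e^{i\varepsilon Y}\mathbb B$ is relatively compact in $\mathbb B$, and $\widetilde{B_\varepsilon}$ lies in the wedge. Let $\mathcal X$ be the domain of existence of $F$ over $\mathcal F$. If the given extensions have no poles, we use holomorphic germs to define $\mathcal X$.

## 8. Ellipsoids in the domain of existence

A *marked ellipsoid* is an ellipsoid $E\Subset\mathbb B$ together with a continuous lift of $\widetilde E$ to $\mathcal X$. Let $\mathcal D$ be the set of marked ellipsoids that can be joined to the $B_\varepsilon$ by a path of marked ellipsoids.

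**LEMMA 8.1** *If $a\in A$ and $0<T<T_a$, then some member of $\mathcal D$ is contained in $e^{iTX_a}\mathbb B$.*

**Proof.** Fix $p\in b\mathbb B$ and put $h(s,\sigma)=f(e^{sX_a}e^{\sigma Y}p)$ for small real $s,\sigma$. By hypothesis, $h$ extends meromorphically in $s$ to a rectangle of height $T_a$. By means of the wedge, it extends holomorphically in $\sigma$ to a small upper half disc. Neither domain depends on $p$.

By Lemma 2.1 and the Lusin–Privalov theorem, for small $\varepsilon$ the functions
$$s\mapsto F(e^{sX_a}q),\qquad q\in\widetilde{B_\varepsilon},$$
continue meromorphically to a fixed neighbourhood of $i[0,T]$. By (B), $F(e^{sX_a}q)$ continues as a meromorphic function of $(s,q)$ to a neighbourhood of $i[0,T]\times\widetilde{B_\varepsilon}$. By the identity theorem, it still depends locally only on $e^{sX_a}q$. This marks the path $e^{i\tau X_a}B_\varepsilon$, $0\le\tau\le T$. $\square$

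We now join ellipsoids by geodesics. The convexity behind this is familiar from the study of invariant plurisubharmonic functions [L].

Write an ellipsoid as $\{H<0\}$, where $H(z)=(z-c)^*C(z-c)-m$ with $C>0$ and $m>0$. Regard $H$ as a Hermitian matrix of size $N+1$. With $\hat c=(c,1)$,
$$H^{-1}=\operatorname{diag}(C^{-1},0)-\hat c\,\hat c^*/m .\tag{8.1}$$
Suppose that $E_0=\{H_0<0\}$ and $E_1=\{H_1<0\}$ intersect. Then each $(1-t)H_0+tH_1$, $0\le t\le1$, defines an ellipsoid contained in $E_0\cup E_1$. Denote its data by $C_t,c_t,m_t$. In particular, $M=H_0^{-1}H_1$ has no eigenvalue in $(-\infty,0]$.

The *geodesic* from $E_0$ to $E_1$ is $E_\sigma=\{H_0M^\sigma<0\}$, $0\le\sigma\le1$. Since $M^*H_0=H_0M$, we have
$$M^{-\sigma/2}E_0=E_{\Re\sigma}\qquad(0\le\Re\sigma\le1).\tag{8.2}$$
For $0<\sigma<1$, Euler's beta integral gives
$$(H_0M^\sigma)^{-1}=\int_0^1\bigl((1-t)H_0+tH_1\bigr)^{-1}d\nu_\sigma(t),\qquad d\nu_\sigma=\frac{\sin\pi\sigma}{\pi}\,t^{\sigma-1}(1-t)^{-\sigma}dt .\tag{8.3}$$
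A hyperplane $\ell=0$ misses the closure of $\{H<0\}$ exactly when $\ell H^{-1}\ell^*<0$. So by (8.3), a ball that contains $E_0$ and $E_1$ contains every $E_\sigma$.

Let $C,m$ be the data of the *midpoint* $E_{1/2}$. Compare the last diagonal entries in (8.3), and then evaluate (8.3) on covectors vanishing at the center of $E_{1/2}$. By (8.1) we get
$$\frac1m=\int\frac{d\nu_{1/2}}{m_t},\qquad C^{-1}\le\int C_t^{-1}d\nu_{1/2}.\tag{8.4}$$

**LEMMA 8.2** *Suppose that no fiber lifts to $\mathcal X$. Then any two members of $\mathcal D$ intersect, and their geodesic lifts to a path in $\mathcal D$ joining them.*

**Proof.** We use a boundary distance of the kind introduced in [Hi]. For a germ $\varphi\in\mathcal X$, consider the function $(q,Z)\mapsto\varphi(e^Zq)$, where $Z$ is a matrix. Let $\delta(\varphi)$ be the minimum of $1$ and its radius in $Z$. By (A), $-\log\delta$ is plurisubharmonic on $\mathcal X$. Since $\mathcal F$ is compact and homogeneous, germs with $\delta\ge\delta_0$ continue to balls whose radius depends only on $\delta_0$.

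Let $E(r)$, $0\le r\le1$, be a path in $\mathcal D$, and let $\delta\ge\delta_0>0$ on all its lifts. Let $r_*$ be the supremum of those $r$ such that the assertion holds for $E(0)$ and $E(r')$ whenever $r'\le r$. The assertion is an open condition, so $r_*>0$.

Let $r<r_*$. By (8.2), the strips $\sigma\mapsto M^{-\sigma/2}q$, $q\in\widetilde{E(0)}$, lift holomorphically to a compact part of $\mathcal X$. Their boundaries lie on the lifts of $\widetilde{E(0)}$ and $\widetilde{E(r)}$. By the maximum principle, $\delta\ge\delta_0$ along the whole geodesic.

If $E(0)$ meets $E(r_*)$, the geodesics converge as $r\to r_*$, and this bound shows that their limit lifts. Then $r_*=1$, and we are done.

Suppose instead that $E(0)\cap E(r_*)=\emptyset$. By the minimax theorem, some convex combination of the two defining functions is nonnegative. Hence $\min_tm_t\to0$ as $r\to r_*$. The functions $m_t$ are uniformly Lipschitz in $t$, and the matrices $C_t^{-1}$ are bounded. By (8.4), the diameter of the midpoint tends to $0$.

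Take a very small midpoint, with center $c$. For each $[w]$, the points of its lift with second coordinate $[w]$ form a circle close to $(c,[w])$. Since $\delta\ge\delta_0$, the germs along this circle continue to a neighbourhood of $(c,[w])$ of fixed size. They give the same function there, because the circle is connected. These functions agree for nearby $[w]$. So the fiber over $c$ lifts to $\mathcal X$, a contradiction. $\square$

**PROPOSITION 8.3** *Some fiber lifts to $\mathcal X$.*

**Proof.** Suppose not. In case (i), Lemma 8.1 gives two disjoint members of $\mathcal D$, contrary to Lemma 8.2.

Consider case (ii). By Lemma 7.1, we can choose finitely many complex affine functions $\ell$ with no common zero in $\overline{\mathbb B}$, each vanishing on one of the cores and satisfying $|\ell|\le1$ on $\mathbb B$. By (8.2) and the three lines theorem,
$$\sup_{E_{1/2}}|\ell|\le\Bigl(\sup_{E_0}|\ell|\,\sup_{E_1}|\ell|\Bigr)^{1/2}.$$
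Lemma 8.1 gives, for each $a$, a member of $\mathcal D$ within $2\eta$ of $K_a$. Take the midpoint of the first two, then the midpoint of that with the third, and so on. Lemma 8.2 allows this. On the final ellipsoid, every $\ell$ satisfies $|\ell|\le(\text{const}\cdot\eta)^{2^{-|A|}}$. This is impossible if $\eta$ is small enough in terms of $A$. $\square$

## 9. Rational in the second variable

Let $V$ be a ball. Every line bundle on $V\times\mathbb P^{N-1}$ comes from $\mathbb P^{N-1}$. So a meromorphic function there has the form $P(z,w)/Q(z,w)$, where $P,Q$ are homogeneous polynomials in $w$ of the same degree with holomorphic coefficients, and $Q$ vanishes exactly on the polar set.

By Proposition 8.3, some germ $\varphi\in\mathcal X$ is of this form, say of degree $k$. In affine coordinates $w$, let $\varphi_i$ list the functions $w^\mu$ and $w^\mu\varphi$, $|\mu|\le k$. Being rational of degree $\le k$ in $w$ means that the $\varphi_i$ are linearly dependent over the meromorphic functions of $z$. Equivalently,
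$$\det\bigl(\varphi_i(z,w^{(j)})\bigr)\equiv0$$
for independent variables $w^{(j)}$. This identity persists under continuation. So every germ of $\mathcal X$ over $\mathbb C^N$ is rational in $w$.

Since $iY$ points inward, the boundaries of the $B_\varepsilon$ foliate an inner collar of the sphere. The germs along the $\widetilde{B_\varepsilon}$ therefore define a meromorphic function on the product of this collar with $\mathbb P^{N-1}$. By the Hartogs–Levi theorem it continues to $\mathbb B\times\mathbb P^{N-1}$. Write it as $F=P/Q$, of degree $d$. Then $Q\ne0$ on each $\widetilde{B_\varepsilon}$.

The functions $f_\varepsilon(p)=F(e^{i\varepsilon Y}\tilde p)$ converge uniformly to $f$. They have the form $P_\varepsilon(p,\bar p)/Q_\varepsilon(p,\bar p)$, of degree $d$, with coefficients holomorphic near $\overline{\mathbb B}$. The denominator does not vanish on the sphere. Since the sphere is simply connected, the denominator has winding number zero along every circle.

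Parametrize the section of $\mathbb B$ by a complex line as $c+tv$, $t\in\Delta$. For $|t|=1$ and $z=c+tv$ we have
$$Q_\varepsilon(c+tv,\ t\bar c+\bar v)=t^dQ_\varepsilon(z,\bar z).$$
So the left side has exactly $d$ zeros in $\Delta$. Hence $b_\varepsilon f_\varepsilon$ belongs to the disc algebra for some monic polynomial $b_\varepsilon(t)$ of degree $d$ with zeros in $\Delta$.

Passing to a subsequence, $bf$ belongs to the disc algebra for some monic $b$ of degree $d$. Zeros of $b$ on $b\Delta$ can be cancelled, because $f$ is continuous. Thus $f$ extends along the line with at most $d$ poles.

Now take $c=0$. For almost every $v\in b\mathbb B$, the function $t\mapsto Q(tv,\bar v)$ is not identically zero. For such $v$, the limit of the extensions of the $f_\varepsilon$ is $F(tv,[\bar v])$. This gives the statement about radial limits.

Finally, suppose that there are no poles. Then $F$ is holomorphic near a compact fiber, so it does not depend on $w$. It is holomorphic on the collar, and hence on $\mathbb B$. So $f$ is a uniform limit of functions from the ball algebra. Theorem 1.3 is proved.

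## 10. Remarks and open questions

**Example 10.1** The growth condition in Corollary 1.2 is sharp. Adapting an example from [G3], put
$$f=\frac{(z-\alpha)^2(z-\beta)^2}{1-|z|^2}.$$
The function $(z-\alpha)^2(z-\beta)^2(1+zu)$ is a bounded holomorphic extension of $f$ to each leaf. Since $|f|\le4\min(x,y)$ on $\Sigma$, the quantity $(1-r(\Gamma))\sup_{\Gamma\cap\Delta}|f|$ is bounded. Yet $f$ is not polyanalytic of any order.

**Example 10.2** Condition $(*)$ cannot be omitted. Let $\alpha=-1$, $\beta=0$, and let $z_k\downarrow0$ in $(0,1)$. Put $x_k=x(v(z_k))$. Choose $0<\varepsilon_k<1/2$ so that the intervals $|x-x_k|\le3\varepsilon_k$ are disjoint. Set
$$q_k=x-x_k-\varepsilon_k(z-z_k),\qquad f_k=(z-z_k)^2/q_k .$$
On $\Sigma$, the function $q_k$ vanishes only at $z_k$, and $|q_k|\ge c|z-z_k|$ near that point. So $f_k$ is continuous on $\Sigma$, but not real analytic at $z_k$.

On a leaf of $L_\alpha$ we have $|q_k|\ge\varepsilon_k$ for all $k$ but at most one. By (G1), the curve $q_k=0$ meets $L_\beta$ over $z$ only if $-m(z)q_k(v(z))>0$, where $m(z)=z/(1+z)^2$. For nonreal $z$ this fails, because $m(z)$ and $-q_k(v(z))$ lie in the same open halfplane bounded by $\mathbb R$. For real $z$ it holds only when $0<z<z_k$, and the corresponding values of $y$ tend to $0$ as $k\to\infty$.

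Thus each leaf meets only finitely many of these curves. If $c_k>0$ decrease fast enough, $f=\sum c_kf_k$ is continuous on $\Delta$ and extends meromorphically from every circle of both families. It also fails to be real analytic at each $z_k$. Since $z_k\to0$, it is not of the form (1.1).

**Example 10.3** Theorem 1.3 fails whenever the closed ellipsoids $\overline{E_a}$ have a common point $p\in\mathbb B$. Take
$$f(z)=\exp\frac{\bar z_1}{1-\langle p|z\rangle},\qquad F(z,[w])=\exp\frac{w_1}{(z-p)\cdot w}.$$
For $\mu<\mu_a$, the complex tangent hyperplanes of $E_a(\mu)$ miss $p$. So $f$ extends holomorphically to all the annuli, with uniform bounds near the sphere. But along a generic complex line its extension has an essential singularity in $\mathbb B$.

In particular, suppose that the two closed ellipsoids in (i) are allowed merely to touch at a point of $\mathbb B$. Then the conclusion fails once the remaining ellipsoids are large enough to contain that point.

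In Theorem 1.1, apart from $(*)$, the poles may approach the circles in any manner. Theorem 1.3 falls short of this. Its uniform bound is used only in Lemma 7.2, and we do not know whether it is needed.

**QUESTION** *Let $A$ be admissible, and let $f\in C(b\mathbb B)$ extend meromorphically into $\mathbb B$ along every complex line that meets $A$, with no uniformity assumed. Is $f$ the boundary value of a quotient of polyanalytic functions?*
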